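\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Trop}{Trop}

\title[Tropical systems with overlapping supports]{Mixed rank and sharp fewnomial bounds for tropical systems with overlapping supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the number of nondegenerate solutions of a tropical system with supports $\calW_1,\ldots,\calW_n$ by the rank of a matrix of monomials, which we call the mixed rank. For $n=2$ this improves Bihan's discrete mixed volume bound. For $n\geq3$ it replaces that bound, to which we give a counterexample. The mixed rank is at most the mixed volume, the Kouchnirenko number, and an Euler characteristic $\mu$ which records how the supports overlap. We show that $\mu$ is the exact maximum when the supports overlap as a chain of intervals, and that it is not the exact maximum for all overlap patterns. In particular, a tropical system with $n+k+1$ monomials in total has at most $\binom{n+k}{n}$ nondegenerate solutions, so a recent patchworking construction of Bihan is optimal. Finally, we prove that the bound $\mu$ survives arbitrary linear cancellations between the equations of a system over Puiseux series.
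\end{abstract}

\maketitle

\section{Introduction}

By Descartes' rule of signs, a real polynomial in one variable has fewer positive roots than terms. No sharp analogue is known for $n$ equations in $n$ variables. Let $\calW_1,\ldots,\calW_n$ be the supports of the equations, that is, their sets of exponent vectors. Kouchnirenko proposed $\prod_i(|\calW_i|-1)$ as a bound for the number of nondegenerate positive solutions, but this fails already for two trinomials~\cite{Ha}. The general upper bounds~\cite{Kh,BS,WW} depend instead on the size of the total support
$$\calA=\calW_1\cup\cdots\cup\calW_n,\qquad |\calA|=n+k+1,\quad k\geq0.$$
In the other direction, Bihan~\cite{Bi26} and Wang and Wang~\cite{WW} recently constructed systems with $\binom{n+k}{n}$ positive solutions. Bihan uses the combinatorial patchworking of Viro and Sturmfels~\cite{St}, in which each positive solution comes from a nondegenerate (that is, transverse) solution of a tropical system. Fewnomial bounds for tropical systems therefore tell how far this method can go.

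\smallskip
The main theorem of~\cite{Bi14} states that the number of nondegenerate solutions of a tropical system is at most the {\it discrete mixed volume}
$$D(\calW_1,\ldots,\calW_n)=\sum_{I\subset[n]}(-1)^{n-|I|}\Big|\sum_{i\in I}\calW_i\Big|,$$
where $[n]=\{1,\ldots,n\}$ and the empty sum is a point. The Kouchnirenko bound for tropical systems is deduced there from this statement, as is the bound $\binom{k+2}{2}$ for $n=2$. El Hilany~\cite{EH} showed that the latter is attained for $k=2$. A related upper bound theorem for mixed facets of Minkowski sums is due to Adiprasito and Sanyal~\cite{AS}.

It is observed in~\cite{Bi14} that $D$ can exceed the mixed volume, and can decrease when the supports grow. There is a further difficulty: for $n\geq3$, the bound as stated in \cite[Theorem 1.1]{Bi14} does not hold for all supports. Example~\ref{E:D} gives a system with a nondegenerate solution and $D=0$. We introduce two other quantities.

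\smallskip
For finite nonempty sets $\calW_1,\ldots,\calW_n\subset\Z^n$, consider a system of complex Laurent polynomials $g_1=\cdots=g_n=0$, where the support of $g_i$ is contained in $\calW_i$. Form the matrix $(\xi^w)$ whose rows are indexed by the nondegenerate solutions $\xi\in(\C^*)^n$ and whose columns are indexed by $w\in\calW_1+\cdots+\calW_n$. The {\it mixed rank} $R(\calW_1,\ldots,\calW_n)$ is the largest rank of such a matrix. By definition, it cannot decrease when the supports grow.

A subset $I\subset\calA$ is a {\it partial transversal} if there is an injection $\iota:I\to[n]$ with $w\in\calW_{\iota(w)}$ for all $w\in I$. It is a {\it transversal} if moreover $|I|=n$. If a transversal exists, we set
$$\mu(\calW_1,\ldots,\calW_n)=\sum_{I\ \mathrm{partial\ transversal}}(-1)^{n-|I|},$$
the empty set included, and otherwise we set $\mu=0$. This number depends only on the {\it overlap pattern}, by which we mean the family $(\calW_i)$ up to bijections of $\calA$. It is the Kouchnirenko number for disjoint supports. It is $\binom{n+k}{n}$ for equal supports, and it never exceeds $\binom{n+k}{n}$ (see Section~\ref{S:basics}).

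\begin{thm}\label{T:main}
Let $\calW_1,\ldots,\calW_n\subset\Z^n$ have convex hulls $P_1,\ldots,P_n$. A tropical system with these supports has at most $R=R(\calW_1,\ldots,\calW_n)$ nondegenerate solutions. Moreover,
\begin{enumerate}
\item $R\leq\mu(\calW_1,\ldots,\calW_n)$;
\item $R\leq|\calW_1'+\cdots+\calW_n'|\leq\prod_i(|\calW_i|-1)$, where $\calW_i'$ is obtained by removing any one point from $\calW_i$;
\item $R$ is at most the mixed volume $\MV(P_1,\ldots,P_n)$;
\item $R\leq D(\calW_1,\calW_2)$ if $n=2$.
\end{enumerate}
For supports in $\R^n$, the right-hand sides of {\rm(1)} and {\rm(2)} still bound the number of nondegenerate solutions.
\end{thm}

By item (2), the tropical Kouchnirenko bound of~\cite{Bi14} is correct in every dimension. Item (1) is optimal for a class of patterns which contains disjoint supports, equal supports, and all patterns with $n=2$.

\begin{thm}\label{T:sharp}
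Let $0\leq\alpha_1\leq\cdots\leq\alpha_n$ and $\beta_1\leq\cdots\leq\beta_n=N$ be integers with $\alpha_i\leq\beta_i$. Consider all tropical systems with supports $\calW_i=\{w_j:\alpha_i\leq j\leq\beta_i\}$, for all choices of distinct points $w_0,\ldots,w_N\in\R^n$. Their maximal number of nondegenerate solutions is
$$\mu(\calW_1,\ldots,\calW_n)=\big|\{j_1<\cdots<j_n:\ \alpha_i<j_i\leq\beta_i\text{ for all }i\}\big|.$$
It is attained with integer exponents and with all these solutions positive.
\end{thm}

For instance, the sharp bound for two plane tropical curves is
$$(|\calW_1|-1)(|\calW_2|-1)-\binom{|\calW_1\cap\calW_2|}{2}.$$
The extremal systems in Theorem~\ref{T:sharp} are truncations of those of~\cite{Bi26}. Our contribution is the matching upper bound.

\begin{cor}\label{C:binomial}
The maximal number of nondegenerate solutions of a tropical system in $n$ variables with $n+k+1$ monomials in total is $\binom{n+k}{n}$. This is also the maximal number of positive solutions of a real system with $n+k+1$ monomials obtained by combinatorial patchworking.
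\end{cor}

The number $\binom{n+k}{n}$ is the value of $D$ on $n$ copies of a generic set, so Corollary~\ref{C:binomial} agrees with what~\cite{Bi14} predicts.

\smallskip
More flexible versions of Viro's method use cancellations between the equations, through decorated triangulations~\cite{BSS} or tropical linear spaces~\cite{RT}. The tropical hypersurfaces of the given equations are then far from transverse, and Theorem~\ref{T:main} says nothing. Let $\KK$ be the field of complex Puiseux series, and let $g_1,\ldots,g_n$ be linearly independent Laurent polynomials over $\KK$ with supports $\calW_1,\ldots,\calW_n\subset\Z^n$. Call $p\in\R^n$ a {\it transverse point} if it is a nondegenerate solution of the tropical system $\Trop(h_1),\ldots,\Trop(h_n)$ for some $\KK$-linear combinations $h_1,\ldots,h_n$ of the $g_i$. The combinations may depend on $p$.

\begin{thm}\label{T:cancel}
The number of transverse points is at most
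$$\sum_I(-1)^{n-|I|}\ \leq\ \mu(\calW_1,\ldots,\calW_n)\ \leq\ \binom{n+k}{n},$$
where $I$ runs over the linearly independent sets of columns of the coefficient matrix of $g_1,\ldots,g_n$.
\end{thm}

Thus no construction which draws one positive solution from each transverse point can beat $\binom{n+k}{n}$. Real systems can do so by other means: for $n=k=2$ they can have seven~\cite{EH} and even eight~\cite{WW} positive solutions.

In view of Theorem~\ref{T:sharp}, one may expect $\mu$ to be the exact maximum for every overlap pattern. This is false.

\begin{thm}\label{T:notsharp}
For every sufficiently large $n$, there is an overlap pattern such that all tropical systems in $n$ variables with this pattern have fewer than $\mu$ nondegenerate solutions.
\end{thm}

We do not know the exact maximum for an arbitrary pattern.

\smallskip
Section~\ref{S:basics} fixes the notation. Section~\ref{S:rank} deals with the mixed rank and its relation to the discrete mixed volume. Theorems~\ref{T:sharp}, \ref{T:cancel} and~\ref{T:notsharp} are proved in Sections~\ref{S:sharp}, \ref{S:residues} and~\ref{S:notsharp}, respectively.

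\section{Tropical systems and matroids}\label{S:basics}

A tropical system with finite nonempty supports $\calW_1,\ldots,\calW_n\subset\R^n$ consists of functions
$$f_i(x)=\max_{w\in\calW_i}\ell_{i,w}(x),\qquad \ell_{i,w}(x)=c_{i,w}+\langle w,x\rangle,\qquad i\in[n],$$
with real coefficients $c_{i,w}$. A point $w\in\calW_i$ is {\it active} for $f_i$ at $p$ if $\ell_{i,w}(p)=f_i(p)$. We say that $p$ is a {\it nondegenerate solution} if the convex hull of the active points of each $f_i$ is a segment, and these $n$ segments have linearly independent directions. It is {\it simple} if moreover each $f_i$ has only two active points.

When signs are attached to the terms, a simple solution is {\it positive} if the two active terms of each $f_i$ have opposite signs. For generic coefficients and small $t>0$, these solutions are in bijection with the positive solutions of the real system $\sum_w\pm t^{-c_{i,w}}z^w=0$, $i\in[n]$. This is the combinatorial patchworking theorem~\cite{St}.

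\begin{lemma}\label{L:perturb}
\begin{enumerate}
\item Let $p$ be a nondegenerate solution. If $\varepsilon\in\R^{\calA}$ is small and avoids finitely many hyperplanes, then the system with coefficients $c_{i,w}+\varepsilon_w$ has a simple solution close to $p$.
\item Suppose that a system has $s$ nondegenerate solutions. Then there are a $\Q$-linear map $\varphi$ on the $\Q$-span of $\calA$, sending $\calA$ injectively into $\Z^n$, and a system with supports $\varphi(\calW_i)$ and rational coefficients which has at least $s$ simple solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near $p$, only the terms active at $p$ matter. Let $u_i$ be a direction vector of the $i$-th segment, and use the coordinates $s_i=\langle u_i,x-p\rangle$. Up to a common affine function, the perturbed active terms of $f_i$ are $\lambda_ws_i+\varepsilon_w$, with distinct slopes $\lambda_w$. Their maximum has a break point close to $0$. For generic $\varepsilon$, no three of them agree at a point.

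(2) Apply (1) to all $s$ solutions. A simple solution is defined by an invertible linear system and strict inequalities, so it persists under small changes of coefficients and exponents. Approximate the coefficients by rational numbers, and a $\Q$-basis of the span of $\calA$ by rational vectors. Then rescale to clear the denominators of the exponents.
\end{proof}

Let $(e_w)_{w\in\calA}$ be the standard basis of $\C^{\calA}$, ordered in some way, and write $e_S=\bigwedge_{w\in S}e_w$. A set $S$ {\it occurs} in an element of the exterior algebra if the coefficient of $e_S$ is nonzero. Let $\partial$ be the antiderivation with $\partial e_w=1$ for all $w$. A {\it cycle} is an element of $\bigwedge^n\C^{\calA}$ killed by $\partial$. The cycles form the $n$-th exterior power of the hyperplane of vectors with coordinate sum zero, a space of dimension $\binom{n+k}{n}$.

For a matroid $M$ on $\calA$, let $Z(M)$ be the space of cycles in which only independent sets occur. If $M$ has rank $n$, this is the top reduced homology of its independence complex. This complex is shellable, so it has no other reduced homology. This gives the following classical formula.

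\begin{prop}[see~\cite{Bj}]\label{P:euler}
If $M$ has rank $n$, then $\dim Z(M)=\sum_I(-1)^{n-|I|}$, where $I$ runs over the independent sets of $M$.
\end{prop}

The partial transversals of $\calW_1,\ldots,\calW_n$ are the independent sets of a matroid, the transversal matroid. We write $Z$ for its space of cycles. Hence
$$\mu(\calW_1,\ldots,\calW_n)=\dim Z\leq\binom{n+k}{n}.$$

\section{Mixed rank and discrete mixed volume}\label{S:rank}

We begin with the announced counterexample.

\begin{ex}\label{E:D}
In $\Z^3$, take $\calW_1=\{0,(1,0,0)\}$, $\calW_2=\{0,(0,1,0)\}$ and
$$\calW_3=\{(\pm1,0,0),\ (0,\pm1,0),\ (0,0,1)\}.$$
Then $|\calW_1+\calW_2|=4$ and $|\calW_1+\calW_3|=|\calW_2+\calW_3|=10$. The triple sum has $12$ points at height $0$ and $4$ points at height $1$. Thus
$$D(\calW_1,\calW_2,\calW_3)=16-(4+10+10)+(2+2+5)-1=0.$$
However, the origin is a simple solution of the system
$$\max(0,x_1),\quad\max(0,x_2),\quad\max(x_1,\,x_3,\,-x_1-1,\,x_2-1,\,-x_2-1).$$
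Adding the polynomials $\max(0,x_i)$ for $i=4,\ldots,n$ does not change $D$, and gives an example for each $n\geq3$.
\end{ex}

The next proposition selects one vertex in each mixed polytope by means of a generic vector $\delta$, as in the irrational decomposition of~\cite{Bi14}. It can also be read off from the mixed monomial bases of Pedersen and Sturmfels~\cite{PS} and of Emiris and Rege~\cite{ER}. We give a direct proof, using the degeneration of~\cite{St,HS}.

\begin{prop}\label{P:rank}
A tropical system with supports $\calW_1,\ldots,\calW_n\subset\Z^n$ has at most $R(\calW_1,\ldots,\calW_n)$ simple solutions.
\end{prop}

\begin{proof}
For a simple solution $p$, let $a_i,b_i$ be the active points of $f_i$. Choose $\delta\in\R^n$ whose coordinates in the basis $(b_i-a_i)_i$ are nonzero for every $p$. For each $p$, name the active points so that these coordinates are positive. Put
$$v_p=\sum_ia_i,\qquad\gamma_p=\sum_ic_{i,a_i},\qquad f=\sum_if_i.$$
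Then $f(q)-\gamma_p-\langle v_p,q\rangle\geq0$ for all $q$, with equality for $q=p$. If equality holds for some $q\neq p$, then each $a_i$ is active at $q$. Hence the numbers $\langle b_i-a_i,q-p\rangle$ are nonpositive and not all zero, and therefore
\begin{equation}\label{E:order}
\langle\delta,q\rangle<\langle\delta,p\rangle.
\end{equation}

For real $t>0$, let $g_{i,t}(z)=\sum_{w\in\calW_i}t^{-c_{i,w}}z^w$. Write $t^{-p}\zeta$ for the point with coordinates $t^{-p_j}\zeta_j$. As $t\to0$, the polynomial $t^{f_i(p)}g_{i,t}(t^{-p}\zeta)$ tends to $\zeta^{a_i}+\zeta^{b_i}$. These $n$ binomials have a nondegenerate common zero $\zeta_p\in(\C^*)^n$. So for small $t$, the system $(g_{i,t})$ has a nondegenerate solution $\xi_p=t^{-p}(\zeta_p+o(1))$.

Consider the square matrix indexed by the simple solutions, with entries
$$t^{f(q)-\gamma_p}\,\xi_q^{v_p}=t^{f(q)-\gamma_p-\langle v_p,q\rangle}\big(\zeta_q^{v_p}+o(1)\big).$$
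Order the solutions by the value of $\langle\delta,\cdot\rangle$. By \eqref{E:order}, the matrix converges to a triangular matrix with nonzero diagonal entries. Thus $(\xi_q^{v_p})$ is invertible for small $t$. Since $v_p\in\calW_1+\cdots+\calW_n$, the result follows.
\end{proof}

The proof of item (1) below is in the spirit of the work of Orlik and Terao~\cite{OT} on algebras attached to a family of linear forms.

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first assertion follows from Lemma~\ref{L:perturb}(1) and Proposition~\ref{P:rank}.

Let $g_i=\sum_wC_{i,w}z^w$ be a complex system realizing $R$, where $C_{i,w}=0$ for $w\notin\calW_i$. By the implicit function theorem, all nearby systems also realize $R$. So we may assume that the $C_{i,w}$ with $w\in\calW_i$ are generic. A minor of $C$ is then nonzero exactly when its rows $i$ can be matched with its columns $w$ so that $w\in\calW_i$. Regard monomials as functions on the set of nondegenerate solutions. Then $R$ is the dimension of the space $U$ spanned by the products $z^{w_1}\cdots z^{w_n}$ with $w_i\in\calW_i$.

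(1) Consider such a product for which $S=\{w_1,\ldots,w_n\}$ has fewer than $n$ elements. Choose $J\subset[n]$ such that $j\mapsto w_j$ is a bijection from $J$ to $S$, and choose $i\notin J$. Solve the equations $g_j=0$, $j\in J$, for the monomials with exponents in $S$. By Cramer's rule, $z^{w_i}$ is a linear combination of monomials $z^u$ such that $u\in\calA\setminus S$ and $(S\setminus\{w_i\})\cup\{u\}$ can be matched with $J$.

Substitute this expression for the factor $z^{w_i}$ of $\prod_{j\in J}z^{w_j}$, leaving the factors indexed by $[n]\setminus J$ untouched. Each resulting product again has one factor from each support, and its set of exponents is $S\cup\{u\}$. Repeating this step, we see that $U$ is spanned by the products $\prod_{w\in S}z^w$ with $S$ a transversal.

For a solution $\xi$, consider
$$\bigwedge_{i=1}^n\Big(\sum_wC_{i,w}\xi^we_w\Big)=\sum_{S\ \mathrm{transversal}}\det(C_S)\Big(\prod_{w\in S}\xi^w\Big)e_S.$$
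Each factor on the left has coordinate sum $g_i(\xi)=0$, so this element lies in $Z$. The minors $\det(C_S)$ are nonzero. Hence the matrix $(\prod_{w\in S}\xi^w)_{\xi,S}$ has rank at most $\dim Z=\mu$. Its rank is $\dim U=R$.

(2) The equation $g_i=0$ expresses the removed monomial as a combination of those of $\calW_i'$. So $U$ is spanned by the $z^w$ with $w\in\calW_1'+\cdots+\calW_n'$.

(3) By Bernstein's theorem~\cite{Be}, there are at most $\MV(P_1,\ldots,P_n)$ rows.

(4) Being generic, $g_1$ and $g_2$ have finitely many common zeros in the torus, so they are coprime. For $h_i$ supported in $\calW_i$, the polynomial $g_1h_2-g_2h_1$ is supported in $\calW_1+\calW_2$ and vanishes on all solutions. If it is the zero polynomial, then $(h_1,h_2)=(ug_1,ug_2)$ for a Laurent polynomial $u$, and comparing Newton polytopes shows that $u$ is constant. We thus have $|\calW_1|+|\calW_2|-1$ independent relations among the $|\calW_1+\calW_2|$ generators of $U$.

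The last assertion follows from Lemma~\ref{L:perturb}(2), since $\varphi$ preserves the overlap pattern and does not increase the size of a sumset.
\end{proof}

\section{Sharp fewnomial bounds}\label{S:sharp}

The following interpolation lemma is due to Bihan \cite[Section 5]{Bi26}, up to a minor change of normalization. We recall the argument for completeness.

\begin{lemma}\label{L:interp}
Given $n$ and $N$, there are integers $T_1,\ldots,T_n>1$ and real numbers $\theta_1,\ldots,\theta_n$ with the following property. Put $v_j=(T_1^j,\ldots,T_n^j)$ and $Q_x(j)=j+\langle v_j,x\rangle$. For every $J=\{j_1<\cdots<j_n\}\subset[N]$, the equations $Q_x(j_i)=\theta_i$, $i\in[n]$, have a unique solution $x_J\in\R^n$, and $Q_{x_J}$ is strictly increasing on $[N]$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Denote the objects in dimension $n-1$ with primes, and take $\theta_n$ larger than all the numbers $Q'_{x'_{J'}}(j)$. Given $J$, put $J'=J\setminus\{j_n\}$ and write $x=(x',sT_n^{-j_n})$. Then
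$$Q_x(j)=Q'_{x'}(j)+sT_n^{j-j_n}.$$
As $T_n\to\infty$, the equations tend to the invertible system
$$Q'_{x'}(j_i)=\theta_i\quad(i<n),\qquad Q'_{x'}(j_n)+s=\theta_n,$$
whose solution has $x'=x'_{J'}$ and $s>0$. So for large $T_n$ the solution is unique, and both summands of $Q_x$ are strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Identify $w_j$ with $j$. Call $\{j_1<\cdots<j_n\}$ {\it admissible} if $\alpha_i<j_i\leq\beta_i$ for all $i$, and let $L$ be the number of admissible sets.

Since the $\alpha_i$ and the $\beta_i$ are nondecreasing, the $i$-th smallest element of any transversal lies in $[\alpha_i,\beta_i]$. Take a nonzero $z\in Z$, and let $S=\{j_1<\cdots<j_n\}$ have the largest sum among the sets occurring in $z$. As $\partial z=0$, for each $i$ another set $(S\setminus\{j_i\})\cup\{j\}$ occurs in $z$, and then $j<j_i$. The $i$-th smallest element of this set is less than $j_i$, so $\alpha_i<j_i$. Thus an admissible set occurs in every nonzero element of $Z$, which gives $\mu\leq L$.

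With the notation of Lemma~\ref{L:interp}, let
$$f_i(x)=\max_{\alpha_i\leq m\leq\beta_i}\ \sum_{j=1}^m\big(\theta_i-Q_x(j)\big).$$
The exponents $w_m=-(v_1+\cdots+v_m)$ are distinct lattice points. Let $J$ be admissible. At $x_J$, the summand is positive for $j<j_i$, zero for $j=j_i$ and negative for $j>j_i$. So the active points of $f_i$ are $w_{j_i-1}$ and $w_{j_i}$. The vectors $v_{j_i}$ are independent, hence $x_J$ is a simple solution. It is positive if we give $w_m$ the sign $(-1)^m$.

We have found $L$ distinct solutions. By Theorem~\ref{T:main}, no system with this pattern has more than $\mu$. Hence $L=\mu$ is the maximum.
\end{proof}

Corollary~\ref{C:binomial} follows from $\mu\leq\binom{n+k}{n}$ and the case $\alpha_i=0$, $\beta_i=n+k$, since simple solutions persist when the coefficients are made generic.

\section{Residues and cancellations}\label{S:residues}

We equip $\KK$ with the absolute value which is trivial on $\C$ and satisfies $|t^a|=\exp(-a)$. The tropicalization of $h=\sum h_wz^w$ is $\Trop(h)(x)=\max_w(\log|h_w|+\langle w,x\rangle)$. Let $C$ be the coefficient matrix of $g_1,\ldots,g_n$, with columns indexed by $\calA$, and let $M$ be the matroid of its columns.

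Call a transverse point $p$ {\it simple} if $h_1,\ldots,h_n$ can be chosen so that $p$ is a simple solution. Then $p\in\Q^n$. We fix such a choice, denote by $a_i,b_i$ the active points of $\Trop(h_i)$, and put
$$\omega_p=(e_{b_1}-e_{a_1})\wedge\cdots\wedge(e_{b_n}-e_{a_n}).$$

\begin{prop}\label{P:indep}
The cycles $\omega_p$ of the simple transverse points belong to $Z(M)$ and are linearly independent.
\end{prop}

This statement is closely related to the higher convexity of complements of amoebas and tropical varieties of complete intersections, proved by Bushueva and Tsikh~\cite{BT} and by Nisse and Sottile~\cite{NS}. In their setting, it is the small spheres linking the variety at the intersection points which are independent in homology. We give a direct proof with residues.

Let $\Lambda=\{u\in\Z^{\calA}:\sum_wu_w=0\}$. Let $Y$ be the set of points $(y_w)_{w\in\calA}$ of the projective space $\mathbb P(\ker C)\simeq\mathbb P^k$ whose coordinates are all nonzero. For $u_1,\ldots,u_k\in\Lambda$, put
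$$\psi(u_1,\ldots,u_k)=d\log y^{u_1}\wedge\cdots\wedge d\log y^{u_k}.$$
We use the following fact about complements of hyperplane arrangements.

\begin{prop}[Brieskorn~\cite{Br}, Grothendieck~\cite{Gr}]\label{P:deRham}
Every regular $k$-form on $Y$ is the sum of the differential of a regular form and a $\KK$-linear combination of forms $\psi(u_1,\ldots,u_k)$.
\end{prop}

Indeed, over $\C$ the regular forms compute the cohomology of $Y$ by~\cite{Gr}, and the logarithmic forms generate it by~\cite{Br}. The statement is algebraic, and $\KK$ is isomorphic to $\C$ as an abstract field.

\begin{proof}[Proof of Proposition~\ref{P:indep}]
We work with a finite nonempty set of simple transverse points.

{\it Local coordinates.} Fix $p$. Since the vectors $b_i-a_i$ are independent, the edges $\{a_i,b_i\}$ form a forest on $\calA$ with $k+1$ trees. Choose roots $r_0,\ldots,r_k$, one in each tree, and let $r(w)$ be the root of the tree containing $w$.

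Each $h_i$ gives a linear equation satisfied on $Y$. Substitute $y_w=t^{-\langle w,p\rangle}\eta_w$. After scaling, the coefficients of the $i$-th equation have absolute value $1$ at $a_i$ and $b_i$, and less than $1$ elsewhere. There is exactly one way to match the edges with incident nonroot vertices. So the minor on the nonroot columns has absolute value $1$. In particular, the $h_i$ span the same space as the $g_i$, and the nonroot vertices form a basis of $M$. A set occurring in $\omega_p$ omits exactly one vertex of each tree, and the roots were arbitrary. Hence $\omega_p\in Z(M)$.

Solving for the nonroot variables and reducing modulo the elements of absolute value less than $1$, we get
\begin{equation}\label{E:solve}
\eta_w=\lambda_w\eta_{r(w)}+\sum_{j=0}^k\varepsilon_{w,j}\eta_{r_j},\qquad|\lambda_w|=1,\quad|\varepsilon_{w,j}|<1.
\end{equation}
Thus $Y$ is nonempty, with coordinates $\zeta_j=\eta_{r_j}/\eta_{r_0}$, $j\in[k]$.

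\smallskip
{\it Residues.} Let $\mathcal O$ be the ring of Laurent series in $\zeta_1,\ldots,\zeta_k$, over the completion of $\KK$, whose coefficients tend to $0$. The norm of a series is the largest absolute value of its coefficients. By \eqref{E:solve}, every $\eta_w/\eta_{r_0}$ is invertible in $\mathcal O$. So regular functions on $Y$ expand in $\mathcal O$, compatibly with differentiation. For a regular $k$-form $\phi\,d\log\zeta_1\wedge\cdots\wedge d\log\zeta_k$, define $\Res_p$ as the constant term of $\phi$. This vanishes on differentials of forms with coefficients in $\mathcal O$, because a series $\zeta_j\,\partial\phi/\partial\zeta_j$ has no constant term.

Define $\pi:\Lambda\to\Z^n$ by $\pi(u)=\sum u_ww$. Define $\rho_p:\Lambda\to\Z^k$ by letting the $j$-th coordinate of $\rho_p(u)$ be the sum of the $u_w$ over the tree of $r_j$. This map is onto, and its kernel $\Lambda_p$ has basis $(e_{b_i}-e_{a_i})_i$. By \eqref{E:solve}, for each $u\in\Lambda$ we have
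\begin{equation}\label{E:monomial}
y^u=\kappa\,\zeta^{\rho_p(u)}(1+\varepsilon),\qquad|\kappa|=\exp\langle\pi(u),p\rangle,\quad\|\varepsilon\|<1,
\end{equation}
with $\kappa\in\KK$ and $\varepsilon\in\mathcal O$. Nonzero integers have absolute value $1$, so $\log(1+\varepsilon)$ converges in $\mathcal O$ and has norm less than $1$. It follows that
\begin{equation}\label{E:form}
\psi(u_1,\ldots,u_k)=\big(\det(\rho_pu_1,\ldots,\rho_pu_k)+\varepsilon'\big)\bigwedge_jd\log\zeta_j,
\end{equation}
where $\|\varepsilon'\|<1$ and $\varepsilon'\bigwedge_jd\log\zeta_j$ is exact over $\mathcal O$. The residue of this form is therefore the determinant. Identifying $\bigwedge^{n+k}\Lambda$ with $\Z$, we obtain
\begin{equation}\label{E:res}
\Res_p\psi(u_1,\ldots,u_k)=\pm\,\omega_p\wedge u_1\wedge\cdots\wedge u_k,
\end{equation}
with a sign independent of $u_1,\ldots,u_k$.

\smallskip
{\it Independence.} By \eqref{E:res} and Proposition~\ref{P:deRham}, a nontrivial relation between the $\omega_p$ gives a nontrivial relation $\sum_q\nu_q\Res_q=0$ on all regular $k$-forms, with $\nu_q\in\C$. We show that this is impossible.

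For each $p$, the map $\pi$ is injective on $\Lambda_p$, and $\pi(\Lambda_p)$ has finite index in $\Z^n$. Take a basis $u_1,\ldots,u_k$ of $\ker\pi$ and put $\psi=\psi(u_1,\ldots,u_k)$. Then the determinant in \eqref{E:form} is a nonzero integer for every $p$. Choose $\delta\in\bigcap_p\pi(\Lambda_p)$ such that the numbers $\langle\delta,p\rangle$ are distinct. Let $p$ maximize this number among the points with $\nu_p\neq0$, and take $u\in\Lambda_p$ with $\pi(u)=\delta$. By \eqref{E:monomial} and \eqref{E:form},
$$|\Res_q(y^u\psi)|\leq\exp\langle\delta,q\rangle\quad\text{for all }q.$$
Equality holds for $q=p$, since $\rho_p(u)=0$. So one term of $\sum_q\nu_q\Res_q(y^u\psi)$ has larger absolute value than all the others, and the sum is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cancel}]
Take finitely many transverse points. Multiply each column $w$ of $C$ by $t^{-\varepsilon_w}$, where $\varepsilon$ is small, rational and generic. This does not change $M$. By Lemma~\ref{L:perturb}(1), the new system has a simple transverse point near each of the chosen points. By Proposition~\ref{P:indep}, their number is at most $\dim Z(M)$, which is computed by Proposition~\ref{P:euler}. Finally, every basis of $M$ is a transversal, so $Z(M)\subset Z$.
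\end{proof}

\begin{ex}
Theorem~\ref{T:cancel} does not extend to the valuations of all solutions. The system $u=z^3-1$, $u(z^2-1-t)=t^3$ has four monomials, so that $\binom{n+k}{n}=3$. It has five solutions. They satisfy $z=-1+\cdots$, $z=1+t/2+\cdots$, $z=1-t^2/3+\cdots$, or $z$ is close to a primitive cube root of unity. The valuation of $u$ takes the four values $0,1,2,3$.
\end{ex}

\section{A pattern for which the bound is not attained}\label{S:notsharp}

Consider the complete graph on $\{0,1,\ldots,n\}$. Attach to its edges $X$ pairwise disjoint sets $\calA_X$ of $m$ points each, and let
$$\calW_i=\bigcup_{X\ni i}\calA_X,\qquad i\in[n].$$
We prove Theorem~\ref{T:notsharp} for this pattern, with $n$ large and $m$ large in terms of $n$.

Suppose that some system with this pattern has $\mu$ nondegenerate solutions. By Lemma~\ref{L:perturb}(2), we may assume that they are simple and that the system is the tropicalization of a system over $\KK$. By Proposition~\ref{P:indep}, {\it the cycles $\omega_p$ then span $Z$}. We first turn this into a configuration of convex sets, and then show that the configuration cannot exist.

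The edges of a spanning tree can be listed in exactly one way as $q=(q_1,\ldots,q_n)$ with $i\in q_i$: the edge $q_i$ is the first one on the path from $i$ to $0$. We call such a list a {\it tree}. Let $\Omega_{i,w}$ be the open convex set where $w$ is the only active point of $f_i$.

\begin{lemma}\label{L:regions}
For every tree $q$ and all $a_i\in\calA_{q_i}$, the set $\bigcap_i\Omega_{i,a_i}$ is nonempty.
\end{lemma}

\begin{proof}
Choose $b_i\in\calA_{q_i}\setminus\{a_i\}$. The set $S=\{a_1,\ldots,a_n\}$ occurs in $\bigwedge_i(e_{b_i}-e_{a_i})\in Z$, hence in some $\omega_p$. So $S$ is obtained by choosing one active point of each $f_i$ at $p$. By the uniqueness of the listing, the point chosen for $f_i$ is $a_i$. As $p$ is simple, a small move breaks all $n$ ties in favour of the $a_i$.
\end{proof}

Given a pair $\{a_X,b_X\}\subset\calA_X$ for each edge $X$, define for $i\in X\setminus\{0\}$
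\begin{align*}
H_{i,X}&=\{x:\ell_{i,a_X}(x)=\ell_{i,b_X}(x)\},\\
F_{i,X}&=\{x\in H_{i,X}:\ell_{i,a_X}(x)>\max(\ell_{i,a_V}(x),\ell_{i,b_V}(x))\\
&\hspace{12em}\text{for all edges }V\ni i,\ V\neq X\}.
\end{align*}
For fixed $i$, the sets $F_{i,X}$ are convex and pairwise disjoint. If $X=\{i,j\}\subset[n]$, then $H_{i,X}$ and $H_{j,X}$ are parallel hyperplanes.

\begin{lemma}\label{L:ramsey}
For $m$ large, the pairs can be chosen so that, for every tree $q$, the hyperplanes $H_{i,q_i}$ meet in a single point $x_q$, and $x_q\in\bigcap_iF_{i,q_i}$.
\end{lemma}

\begin{proof}
A convex subset of $\R^s$ which meets all open orthants contains $0$ in its interior. Apply this to the images of $\R^n$ and of $\Omega_{i,w}$ under the affine functions defining the hyperplanes. By Lemma~\ref{L:regions}, we get two facts for any choice of pairs. First, the $H_{i,q_i}$ meet in a single point $x_q$. Second, the line
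$$\lambda_i(q)=\bigcap_{l\neq i}H_{l,q_l}$$
meets $\Omega_{i,w}$ for every $w\in\calA_{q_i}$.

Suppose that no choice of pairs works. Order each $\calA_X$ and take $a_X<b_X$. Colour each choice by a reason for its failure: a tree $q$, an index $i$, an edge $V\neq q_i$ containing $i$, and one of the letters $a,b$, such that the corresponding point $u\in\{a_V,b_V\}$ satisfies $\ell_{i,u}(x_q)\geq\ell_{i,a_{q_i}}(x_q)$. The number of colours does not depend on $m$. By the product Ramsey theorem~\cite{GRS}, for $m$ large there are three-element subsets $\calA_X'\subset\calA_X$ such that all choices of pairs inside them have the same colour.

For this colour, fix pairs in all the $\calA_X'$ with $X\neq q_i$. This fixes $u$ and $\lambda_i(q)$. On this line, each of the three functions $\ell_{i,w}$, $w\in\calA'_{q_i}$, is somewhere strictly larger than the other two. Let $w$ be the one with the middle slope. It is the largest of the three on a segment, whose endpoints are the points $x_q$ for two choices of the remaining pair. We have $\ell_{i,u}\geq\ell_{i,w}$ at both endpoints, hence on the whole segment. But the segment meets $\Omega_{i,w}$, a contradiction.
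\end{proof}

Fix such pairs. For $j\neq i$, say that $j$ {\it blocks} $(q,i)$ if some point of $\lambda_i(q)$ lies in $F_{l,q_l}$ for all $l\neq i,j$, but not in $F_{j,q_j}$.

\begin{lemma}\label{L:two}
At most two indices block a given $(q,i)$.
\end{lemma}

\begin{proof}
Otherwise two of them, $j$ and $j'$, have witnesses $x$ and $x'$ on the same side of $x_q$, say with $x\in[x_q,x']$. Both $x_q$ and $x'$ lie in the convex set $F_{j,q_j}$, while $x$ does not.
\end{proof}

Let $i,j\in[n]$ be distinct leaves of a tree $q$, and put $X=\{i,j\}$, $A=q_i$, $B=q_j$. Note that $A,B\neq X$. Replacing $(A,B)$ by any edges $U\ni i$ and $V\ni j$ with $(U,V)\neq(X,X)$ gives a tree, whose point we denote by $x_{UV}$. A {\it frame} is a tuple $(q,i,j,A',B')$, where $i,j$ are as above and $A'\ni i$, $B'\ni j$ are edges different from $X$, such that
$$x_{XB}\in[x_{AB},x_{A'B}]\qquad\text{and}\qquad x_{AX}\in[x_{AB},x_{AB'}].$$
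Distinct trees have distinct points, so $A'\neq A$ and $B'\neq B$. We write $q'$ for the tree obtained by replacing $(A,B)$ by $(A',B')$.

\begin{lemma}\label{L:frame}
In every frame, $j$ blocks $(q,i)$ or $(q',i)$, or $i$ blocks $(q,j)$ or $(q',j)$.
\end{lemma}

\begin{proof}
Suppose not. All the points $x_{UV}$ lie in the plane $\bigcap_{l\neq i,j}H_{l,q_l}$, and in its convex subset $\bigcap_{l\neq i,j}F_{l,q_l}$. Let $\sigma$ be the convex hull of the three points $x_{UB}$ with $U\in\{A,X,A'\}$, and let $\sigma'$ be that of the three points $x_{UB'}$. Then
$$\sigma\subset\lambda_i(q)\cap F_{j,B},\qquad\sigma'\subset\lambda_i(q')\cap F_{j,B'}.$$
The sets $F_{j,B}$ and $F_{j,B'}$ are disjoint, and $j$ blocks neither $(q,i)$ nor $(q',i)$. So each of the segments $\sigma,\sigma'$ misses the line of the other, and they are opposite sides of a convex quadrilateral.

The three segments $[x_{UB},x_{UB'}]\subset F_{i,U}$ are pairwise disjoint, so they meet these two sides in the same order. Therefore $x_{XB'}\in[x_{AB'},x_{A'B'}]$, and $H_{i,X}$ strictly separates $[x_{AB},x_{AB'}]$ from $[x_{A'B},x_{A'B'}]$.

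Exchanging the roles of $i$ and $j$, we also get $x_{A'X}\in[x_{A'B},x_{A'B'}]$. Thus $H_{i,X}$ strictly separates $x_{AX}$ from $x_{A'X}$. This is impossible, since both points lie in the parallel hyperplane $H_{j,X}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:notsharp}]
We count frames in two ways. By Cayley's formula there are $\tau=(n+1)^{n-1}$ trees. A frame is determined by one of the four cases of Lemma~\ref{L:frame}, the blocked pair (at most $n\tau$ choices), the blocking index (at most two choices, by Lemma~\ref{L:two}) and the other tree (at most $n^2$ choices). So there are at most $8n^3\tau$ frames.

Now let $r=\lfloor n/24\rfloor$, and let $q$ be a tree with $s$ leaves in $[n]$. For such a leaf $i$, replacing $q_i$ by each of the $n$ edges at $i$ gives $n$ distinct points of $\lambda_i(q)$, one of which is $x_q$. Call another leaf $j\in[n]$ {\it outer} for $i$ if fewer than $r$ of these points lie beyond the point of the edge $\{i,j\}$, as seen from $x_q$. At most $2r$ leaves are outer for $i$. So there are at least $s(s-1-4r)$ ordered pairs of leaves neither of which is outer for the other. Each such pair gives at least $r^2$ frames.

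A given vertex is a leaf in $n^{n-1}$ trees, so the average of $s$ is $n(1+1/n)^{1-n}>n/3$. By convexity of $s\mapsto s(s-1-4r)$, for $n\geq24$ there are at least
$$r^2\cdot\frac n3\Big(\frac n6-1\Big)\tau$$
frames. This exceeds $8n^3\tau$ for large $n$, a contradiction.
\end{proof}

\end{document}
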